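# Scattering, determinants and a double zeta function for an arbitrary gamma factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnol realized $\Gamma(1-s)/\Gamma(s)$ as the scattering matrix of a Dirac system and evaluated its potential and its Fredholm determinants. We obtain the counterpart of this evaluation for every gamma factor, of any degree and with complex parameters. The potential and the determinants have complete asymptotic expansions, and the constant term is a zeta-regularized product over pairs of poles. We decide when Burnol's formula for the potential persists to all orders; it does for every totally imaginary number field. We then remove all analyticity and smoothness assumptions: the leading formula holds under a Szegő-type condition.

*Keywords:* Hankel transform; scattering; Fredholm determinants; Sonine spaces.

## 1. Introduction (the poles of a gamma factor, taken in pairs)

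The functional equation of an $L$-function reads $L(s)=\chi(s)\overline{L(1-\bar s)}$, where $\chi(s)=\overline{\gamma(1-\bar s)}/\gamma(s)$ and $\gamma$ is an exponential times a product of gamma functions. In terms of the right Mellin transform $\hat f(s)=\int_0^\infty f(y)y^{-s}dy$, the rule
$$\widehat{\mathcal Hf}(s)=\chi(s)\hat f(1-s)$$
defines a unitary operator on $L^2(0,\infty)$. Its kernel depends only on the product of the variables, and is of the type studied by Fox [F]. Let $H_a$ be the compression of $\mathcal H$ to $L^2(0,a)$.

For $\gamma=\Gamma(s)$ the kernel is $J_0(2\sqrt{xy})$. Burnol [B], continuing [dB] and his own work on the cosine transform [B2], showed that $\chi$ is then the scattering matrix of a Dirac system in the variable $u=\log a$. He proved that its potential $\mu$ and the determinants are
$$\mu(a)=\frac d{du}\log\frac{\det(1+H_a)}{\det(1-H_a)}=2a,\qquad \det(1\pm H_a)=e^{\pm a-a^2/2}.\tag{1}$$
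He also treated $\gamma=s^2\Gamma(s)$. He observed that the construction of the system is general, whereas the evaluation is confined to this example and its relatives. Suzuki [S] has since developed the construction axiomatically. Our question is what replaces (1) for the other gamma factors.

Put $z=s-\frac12$, normalize $\gamma$ as in Section 2, and let $-p_1,-p_2,\dots$ be its poles in the variable $z$. Define
$$h(\tau)=\sum_j e^{-p_j\tau}=\frac1\tau-\frac\nu2+O(\tau),\qquad Z(\alpha)=\sum_{j,k}(p_j+\bar p_k)^{-\alpha}.$$
The answer is that, as $a\to\infty$,
$$\det(1-H_aH_a^*)\sim\mathcal D(a):=2^{-\nu^2/2}\,e^{\zeta'(-1)-Z'(0)}\,a^{-Z(0)-\frac1{12}}\,e^{-a^2+2\nu a}.\tag{2}$$
Theorem 3 gives this to all orders, together with $\mu$ and, for real $h$, each of $\det(1\pm H_a)$. For example, take a totally imaginary field of degree $2n$ and discriminant $\Delta$, and put $A=2\pi n(a^2/|\Delta|)^{1/2n}$. Then, for every $N$,
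$$\det(1\pm H_a)=2^{\pm\frac{1-n}4}\,n^{-\frac{n^2}{24}}\,e^{\frac{1-n^2}2\zeta'(-1)}\,A^{\frac{n^2-1}{24}}\,e^{\pm A-A^2/2}\,\big(1+O(A^{-N})\big).\tag{3}$$

The constant in (2) is a regularization of $\int_0^\infty|h|^2d\tau/\tau$. As with Ibragimov's form of the strong Szegő theorem [I], one would like (2) to hold whenever this integral converges at infinity. Theorem 7 proves this, with no smoothness or pointwise bound on $h$. The condition cannot be dropped.

For a single gamma function, (2) is the gap asymptotics of the Bessel kernel. It was conjectured by Tracy and Widom [TW] and proved by Ehrhardt [E] for $|\nu|<1$ and by Deift, Krasovsky and Vasilevska [DKV] for $\nu>-1$. The factors $\det(1\pm H_a)$ then govern the orthogonal and symplectic ensembles [Fo]. Claeys, Girotti and Stivigny [CGS] and Charlier, Lenells and Mauersberger [CLM] treated unsymmetrical kernels which have a single gamma function on one side. Those results do not cover, for instance, $\gamma=\Gamma(s/2)^2$. Bothner's Akhiezer–Kac theorem for Hankel compositions [Bo] already excludes the Bessel kernel.

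We take from [CGS] the Riemann–Hilbert problem in the Mellin variable. We take from [CLM] the idea of finding the constant by deforming the gamma factor through real exponents. The only gap determinant we need as input is (1), so the Bessel constant is obtained again along the way.

Two limits should be stated. Finite Euler factors, whose Hankel operators are studied in [CC], are not covered. And the necessity of the Szegő condition is shown only for continuous, compactly supported perturbations of the phase.

Each theorem below comes after the argument that proves it.

## 2. Gamma factors and their traces

For $f$ exponentially decreasing, with an expansion in integer powers of $\tau$ at $0$, put
$$\Lambda(f)=\frac d{d\alpha}\Big|_{\alpha=0}\frac1{\Gamma(\alpha)}\int_0^\infty f(\tau)\tau^{\alpha-1}d\tau,$$
by analytic continuation. Thus $\Lambda(e^{-z\tau})=-\log z$, and $\Lambda(f)=\int f\,d\tau/\tau$ if $f=O(\tau)$. We use the last formula to extend $\Lambda$ linearly by the functions in $L^1(d\tau/\tau)$.

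Call $h$ *admissible* if, in some sector around the positive axis, it is holomorphic, decreases exponentially, and has a uniform expansion
$$h(\tau)\sim\tau^{-1}+h_0+h_1\tau+\cdots\quad(\tau\to0),\qquad h_0=-\nu/2\in\mathbb R .$$
Admissible functions form a convex set. Define
$$\log\gamma(z)=\Lambda(e^{-z\tau}h),\qquad Z(\alpha)=\frac1{\Gamma(\alpha)}\int_0^\infty|h|^2\tau^{\alpha-1}d\tau .$$
Then $Z(0)=\nu^2/4+2\Re h_1$ and $Z'(0)=\Lambda(|h|^2)$.

Rotate the ray of integration and apply Watson's lemma. This gives small $\delta,\vartheta>0$ such that $\log\gamma$ is holomorphic for $|\arg(z+2\delta)|\le\frac\pi2+3\vartheta$, and, as $z\to\infty$ there,
$$\log\gamma(z)=z\log z-z+\tfrac\nu2\log z+\ell(z),\qquad\ell(z)\sim\sum_{k\ge1}(k-1)!\,h_kz^{-k}.\tag{4}$$
Also
$$\frac{\gamma'}\gamma(z)=-\Lambda(\tau e^{-z\tau}h)=\int_0^\infty\Big(\frac{e^{-\tau}}\tau-e^{-z\tau}h(\tau)\Big)d\tau.\tag{5}$$

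Every gamma factor reduces to this form. Consider
$$Q^z\prod_j\Gamma(\lambda_jz+b_j)^{e_j},\qquad Q,\lambda_j,\Re b_j>0,\quad e_j\in\mathbb R,\quad\lambda=\sum e_j\lambda_j>0.$$
Replace $z$ by $z/\lambda$, which is a unitary change of variable on $(0,\infty)$. By Lerch's formula we obtain, up to a constant and an exponential, the $\gamma$ of
$$h(\tau)=\sum_je_j\frac{e^{-\lambda b_j\tau/\lambda_j}}{1-e^{-\lambda\tau/\lambda_j}}.$$
The exponential is absorbed by replacing $a$ with
$$A=\lambda\Big(\frac a{Q\prod\lambda_j^{e_j\lambda_j}}\Big)^{1/\lambda}.\tag{6}$$
If $h_0$ is not real, we replace $h$ by $e^{-i\tau\Im h_0}h$. This translates $z$ vertically and changes neither $Z$ nor the singular values of $H_a$.

Burnol's case is $h^\circ=1/(2\sinh\frac\tau2)$. It has $\nu=0$, $h_1=-\frac1{24}$ and $Z(\alpha)=\zeta(\alpha-1)$.

From now on $z=-it$, $f^*(t)=\overline{f(\bar t)}$, and $H^2_\pm$ are the Hardy spaces of $\pm\Im t>0$, with projections $P_\pm$. Put
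$$g(t)=a^{it}\gamma(-it),\qquad\varphi=g^*/g=a^{-2it}\chi,\qquad w=1/(gg^*).$$
These functions are holomorphic and zero-free on $\mathcal U=\{|\Im t|<2\delta+|\Re t|\tan3\vartheta\}$. Let $\Sigma_\pm$ be the contours $\pm\Im t=\delta+|\Re t|\tan2\vartheta$. Contours are oriented from left to right. By (4), $\varphi^{\pm1}=O(e^{-c|t|\log|t|})$ on $\Sigma_\pm$.

Along a segment $h+\epsilon\eta$ of admissible functions we have
$$\partial_\epsilon\log g=v,\qquad v(t)=\Lambda(e^{it\tau}\eta).$$
If $\eta=O(\tau^2)$, then $v=O(t^{-2})$ and
$$\frac1{2\pi i}\int_{\mathbb R}v^*\,\frac{g'}g\,dt=\Lambda(\bar\eta h).\tag{7}$$
Indeed, the truncations of (5) to $\tau>\varepsilon$ are uniformly $O(\log(2+|t|))$. One then uses $\frac1{2\pi}\int v^*e^{it\tau}dt=\bar\eta(\tau)/\tau$ and $\int v^*dt=0$.

## 3. Fredholm determinants, the Dirac system, and scattering

The substitution $y=ae^{-r}$ turns $H_a$ into the operator on $L^2(0,\infty;dr)$ with kernel $k(r+r')$, where
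$$k(r)=\frac1{2\pi}\int_{\Sigma_+}\varphi(t)e^{itr}dt .$$
Up to a reflection, this is $P_-\varphi P_+$.

Let $U_\pm:L^2(\Sigma_\pm)\to L^2(0,\infty)$ have the kernels $(\varphi^{\pm1}/2\pi)^{1/2}e^{\pm itr}$. They are Hilbert–Schmidt, and $H_a=U_+U_+^T$, $H_a^*=U_-U_-^T$. So $H_a$ is of trace class.

If $\|H_af\|=\|f\|$, then $\mathcal Hf$ vanishes for $r<0$. The contour integral shows that $\mathcal Hf$ is entire in $r$, so $f=0$. Hence $\|H_a\|<1$, and
$$D:=\det(1-H_aH_a^*)=\det(1-\mathbf K)>0,\qquad\mathbf K=\begin{pmatrix}0&U_+^TU_-\\U_-^TU_+&0\end{pmatrix}.$$
The kernel of $\mathbf K$ is $\mathbf p(t)^T\mathbf q(t')/(t-t')$, where
$$(\mathbf p,\mathbf q)=\sqrt\varphi\,\Big(-\frac{e_2}{2\pi i},\,e_1\Big)\ \text{on }\Sigma_+,\qquad(\mathbf p,\mathbf q)=\sqrt{\varphi^*}\,\Big(\frac{e_1}{2\pi i},\,e_2\Big)\ \text{on }\Sigma_- .$$

We use the theorem of Its, Izergin, Korepin and Slavnov [IIKS]. Since $1-\mathbf K$ is invertible,
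$$Y(t)=I-\int\frac{((1-\mathbf K)^{-1}\mathbf p)(t')\,\mathbf q(t')^T}{t'-t}\,dt'=I+\frac{Y_1}t+\cdots$$
is the unique solution of $Y_+=Y_-(I-2\pi i\,\mathbf p\mathbf q^T)$ with $Y(\infty)=I$, and $\det Y=1$. Moreover $(1-\mathbf K)^{-1}\mathbf K$ has the diagonal $\mathbf q^TM\mathbf p$, where $M=Y^{-1}Y'$.

Write $Y^\uparrow,Y^0,Y^\downarrow$ for the branches of $Y$ above, between and below the contours. They continue analytically to $\mathcal U$, and
$$Y^\uparrow=Y^0\begin{pmatrix}1&0\\\varphi&1\end{pmatrix},\qquad Y^0=Y^\downarrow\begin{pmatrix}1&-\varphi^*\\0&1\end{pmatrix}.\tag{8}$$
Uniqueness gives $Y=\sigma_1Y^*\sigma_1$, where the $\sigma_j$ are the Pauli matrices and $*$ acts entrywise. From (8),
$$M_{11}^\uparrow=M^0_{11}+\varphi M_{12}^0,\qquad M^0_{11}=M^\downarrow_{11}+\varphi^*M^0_{21}.$$
For fixed $a$, the matrix $Y^\uparrow$ is bounded and $M^\uparrow_{11}=O(t^{-2})$ in the closed upper half-plane.

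A variation of $\varphi$ multiplies $\mathbf K$ on each side by $\pm\dot\varphi/2\varphi$ on $\Sigma_\pm$. The diagonal of the resolvent therefore gives
$$\frac{\dot D}D=\frac1{2\pi i}\int_{\Sigma_+\cup\Sigma_-}\frac{\dot\varphi}\varphi\,(M_{11,+}-M_{11,-})\,dt .$$
Varying $u$, we have $\dot\varphi/\varphi=-2it$, and we get
$$\partial_u\log D=-2i(Y_1)_{11}.$$
Varying $h$, we have $\dot\varphi/\varphi=v^*-v$. The two integrals of $M^0_{11}$ cancel by Cauchy's theorem, the other two are complex conjugate, and $\int_{\Sigma_+}vM_{11}^\uparrow\,dt=0$. So
$$\partial_\epsilon\log D=2\Re\,\frac1{2\pi i}\int_{\Sigma_+}v^*M^\uparrow_{11}\,dt.\tag{9}$$

The jumps of $\Psi=Ye^{iut\sigma_3}$ do not depend on $u$. With $\mu=-2i(Y_1)_{21}$, Liouville's theorem gives
$$\partial_u\Psi=\begin{pmatrix}it&-\bar\mu\\-\mu&-it\end{pmatrix}\Psi.\tag{10}$$
The term in $1/t$ of this equation gives $\partial_u^2\log D=-|\mu|^2$. As $u\to-\infty$, the jumps (8) tend to $I$ exponentially, so $Y^0\to I$ and $\mu=O(a^{2\delta})$.

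The formula for $Y$ also gives $\mu=2((1-H_aH_a^*)^{-1}k)(0)$. If $h$ is real, so is $k$, and this equals
$$((1+H_a)^{-1}k)(0)+((1-H_a)^{-1}k)(0).$$
The classical formula for the derivative of a Fredholm determinant with respect to an endpoint identifies this, as in [B, §6], with the logarithmic derivative in (1).

By (8) and the symmetry, the vector
$$\mathbf E=\begin{pmatrix}\mathcal E\\\mathcal E^*\end{pmatrix}=gY^\uparrow e_1=g^*Y^\downarrow e_2=Y^0\begin{pmatrix}g\\g^*\end{pmatrix}\tag{11}$$
is entire and solves (10). It satisfies $w\mathbf E=Y^\uparrow e_2/g+Y^\downarrow e_1/g^*$.

Let $\mathcal S_a=gH^2_+\cap g^*H^2_-\subset L^2(w\,dt)$. This is the Sonine space of the entire functions $\gamma\hat f$ such that $f$ and $\mathcal H\bar f$ vanish on $(0,a)$. By (11), it contains, as a function of $t'$,
$$\mathcal K(t,t')=\frac{\det(\mathbf E(t),\mathbf E(t'))}{2\pi i(t'-t)}.\tag{12}$$
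For $\mathcal F\in\mathcal S_a$ and $\Im t>0$, Cauchy's formula gives
$$\frac1{2\pi i}\int_{\mathbb R}\frac{(\mathcal Fw\mathbf E)(t')}{t'-t}dt'=\frac{\mathcal F(t)}{g(t)}Y^\uparrow(t)e_2 .$$
Taking the determinant with $\mathbf E(t)$ shows that $\mathcal K$ is the reproducing kernel of $\mathcal S_a$. Inserting the last expression of (11) in (12), we find on the real line
$$n_a(t):=w(t)\mathcal K(t,t)=-\frac1\pi\Im\Big(M^\uparrow_{11}+\frac{g'}g\Big).\tag{13}$$
By (10), $\partial_u\mathcal K(t,t)=-|\mathcal E(t)|^2/\pi$. Since $\mathcal K(t,t)\ge0$, the solution $\mathbf E$ is square integrable at $u=+\infty$. Wronskians are constant, so it is the only such solution up to a factor.

Finally, for real $h$, the function $\mathcal E(0)$ solves $\partial_u\mathcal E(0)=-\mu\mathcal E(0)$ and tends to $\gamma(0)$ at $-\infty$. We have proved the structural part of Burnol's theorem in the form we need.

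**Theorem 1.** *Let $h$ be admissible. Then $H_a$ is of trace class, $\|H_a\|<1$, and $\mathcal S_a$ is the de Branges space with kernel (12). For real $t$, the solution of the Dirac system (10) that is square integrable at $+\infty$ behaves at $-\infty$ like a multiple of $(e^{iut},\chi e^{-iut})^T$. One has $|\mu|^2=-\partial_u^2\log D$. If $h$ is real, then*
$$\mu=\partial_u\log\frac{\det(1+H_a)}{\det(1-H_a)},\qquad\mathcal E(0)=\gamma(0)\,\frac{\det(1-H_a)}{\det(1+H_a)}.$$

## 4. Steepest descent at the barrier

We apply the method of Deift and Zhou. All estimates are uniform on segments of admissible functions. Put
$$m=2a,\qquad x=t/m,\qquad\rho=\sqrt{1-x^2},$$
with $\Re\rho>0$ on the plane $\Omega$ slit along the half-lines $\pm[1,\infty)$.

By (4), in the sectors $|\arg(\pm t)|<3\vartheta$,
$$gg^*=e^{\mp\pi t}(\pm t)^\nu e^{L(t)},\qquad L(t)\sim\sum_{k\ge1}l_kt^{-k},\qquad l_k=2(k-1)!\,\Re(i^kh_k).$$
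Define
$$S(x)=\frac{\rho(x)}{2\pi i}\int_{\mathbb R\setminus(-1,1)}\frac{L(mx')}{\rho_+(x')}\frac{dx'}{x'-x},$$
so that $S_++S_-=L$ on the slits.

The integral is half the integral over two V-shaped loops around the slits, with vertices at $\pm\frac12$. If $x$ lies inside a loop, a residue adds $L/2$ to $S$. It follows that $(2S-L)/\rho$ is holomorphic near $\pm1$. It also follows that, uniformly in $\Omega$,
$$S\sim\sum_{k\ge1}l_km^{-k}S_k,\qquad S_k=\tfrac12x^{-k}(1-\rho\,q_k),\tag{14}$$
where $q_k$ is the Taylor polynomial of $1/\rho$ at $0$ of degree $<k$. Indeed, $S_k$ is the unique bounded solution of the jump problem with data $x^{-k}$.

Put
$$\log F=-m(\rho+x\arcsin x)+\tfrac\nu2\log(m(1+\rho))+S .$$
Then $F=F^*$, and $F_+F_-=gg^*$ on the slits. Hence the function $\mathfrak e$ equal to $F/g$ for $\Im t>0$ and to $g^*/F$ for $\Im t<0$ has a holomorphic logarithm off $[-m,m]$. By (4) this logarithm is bounded at infinity, and
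$$\log\mathfrak e=\log\mathfrak e_\infty+\mathfrak e_1/t+\cdots,\qquad|\mathfrak e_\infty|=1,\quad\mathfrak e_\infty=1+O(m^{-1}),$$
$$-2i\mathfrak e_1=-\tfrac12m^2+\nu m+O(1).$$
Both coefficients have complete expansions in powers of $1/m$. To see this, expand $\log\mathfrak e$ on $|x|=2$ by (4) and (14), and use Cauchy's formula.

Let $W=F^2w$. Let $\Phi(x)=\int_x^1\arccos$ for $\Re x\ge0$, and extend it as an even function. In the two sectors,
$$W=e^{-2m\Phi+\rho\omega},\qquad\rho\omega=\nu\log\frac{1+\rho}{\pm x}+2S-L.\tag{15}$$
The logarithm equals $\operatorname{artanh}\rho$. So $\omega$ is holomorphic near $\pm1$, where it is bounded and has a complete expansion in $1/m$.

On $(-1,1)$ we have $\Phi>0$ and $|W|\le Cm^{2|\nu|}e^{-2m\Phi}$. This includes a neighbourhood of $0$, because $w\le Ce^{\pi|t|}(1+|t|)^{|\nu|}$ on the whole real line.

Consider the four rays leaving $\pm1$ at angle $\vartheta$ to the slits. On the one in the first quadrant, $\Phi=i\int_1^x\operatorname{arccosh}$, and $\operatorname{arccosh}$ takes its values in the first quadrant. By symmetry, $\Re\Phi\le-c|x|$ on all four rays away from $\pm1$, while $\rho\omega$ is bounded there.

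Let $\hat Y$ be $Y^0$ in the two sectors bounded by these rays. In the rest of the upper and lower half-planes let it be $Y^\uparrow$ and $Y^\downarrow$ respectively. Define $T=\mathfrak e_\infty^{\sigma_3}\hat Y\mathfrak e^{-\sigma_3}$, multiplied on the right by $-i\sigma_2$ when $\Im x<0$. By (8), the jumps of $T$ are
$$\begin{pmatrix}1&W\\0&1\end{pmatrix}\text{ on }(-1,1),\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on the slits},\qquad\begin{pmatrix}1&0\\W^{-1}&1\end{pmatrix}\text{ on the rays}.$$
The matrix
$$N=\exp\Big(\frac{\sigma_2}4\Big(\log\frac{1+x}{1-x}-i\pi\Big)\Big)$$
has the jump on the slits and the same limits at infinity as $T$. In the upper half-plane, $N=I+\sigma_2/(2x)+O(x^{-2})$.

Near $x=-1$ we use the Airy model $\mathbf A(\xi)$ of [DKMVZ]. It has the above jumps with $W=1$, on $\mathbb R_+$, on $\mathbb R_-$ and on two rays in the left half-plane. It satisfies
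$$\mathbf A(\xi)\sim\xi^{-\sigma_3/4}\,\mathsf U\Big(I+\sum_{k\ge1}A_k\xi^{-3k/2}\Big)e^{-\frac23\xi^{3/2}\sigma_3},\qquad\mathsf U=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.$$
Next to $\mathbb R_+$, its first column is $\sqrt{2\pi}\,(\mathrm{Ai},-i\mathrm{Ai}')^T$.

In a small fixed disc around $-1$, define the conformal variable $\xi$ by $\frac23\xi^{3/2}=m\Phi$. Move the two rays of the model to the images of ours, and put
$$P=Ne^{\rho\omega\sigma_3/2}\mathsf U^{-1}\xi^{\sigma_3/4}\cdot\mathbf A(\xi)\,W^{-\sigma_3/2}.$$
The factor to the left of the dot has no jump and a removable singularity. It equals $C(x)m^{\sigma_3/6}$, with $C^{\pm1}$ holomorphic and bounded. Thus $P$ has the jumps of $T$. On the circle, $PN^{-1}=I+O(1/m)$, with a complete expansion in $1/m$. The disc around $+1$ is treated through $x\mapsto-x$ and conjugation by $\sigma_3$.

Let $R=TP^{-1}$ in the discs and $R=TN^{-1}$ outside. Apart from the two circles, its jumps are $I+O(e^{-cm(1+|x|)})$. The Neumann series for the associated singular integral equation therefore converges and gives a complete expansion of $R$.

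The jumps are analytic, so the estimates hold up to the contours and may be differentiated. Near $x=0$ the strip of analyticity has width $\asymp1/m$, which only costs a power of $m$ in an exponentially small term.

**Proposition 2.** *For $\Im x>0$, outside the discs, $\hat Y=\mathfrak e_\infty^{-\sigma_3}RN\mathfrak e^{\sigma_3}$. Uniformly in $x$,*
$$R=I+O\Big(\frac1{m(1+|x|)}\Big),\qquad\partial_xR=O\Big(\frac1{m(1+|x|)^2}\Big).$$
*The coefficient $R^{(1)}=O(1/m)$ of $1/x$ in $R$ has a complete expansion in powers of $1/m$.*

## 5. The double zeta function in the asymptotics of the determinants

Reading off $Y_1$ from Proposition 2, we get
$$\mu=\mathfrak e_\infty^2\,m\,(1-2iR^{(1)}_{21}),\qquad\partial_u\log D=-2i(\mathfrak e_1+mR_{11}^{(1)}).\tag{16}$$
Both have complete expansions. Integration gives
$$\log D\sim-a^2+2\nu a+c\log a+c'+\sum_{k\ge1}\kappa_ka^{-k}.$$
The expansion of $|\mu|^2=-\partial_u^2\log D$ must be the termwise derivative of this one. Hence $|\mu|^2=m^2-\nu m+O(1/m)$.

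To find $c$ and $c'$, we apply (9) along the segment from $h^\circ$ to $h$, with direction $\eta=h-h^\circ$. In the computation, $h$ and $\nu$ denote the current values on the segment.

For small discs, $\Sigma_+$ lies in the region where $\hat Y=Y^\uparrow$ and Proposition 2 applies. Since $N^{-1}N'$ is off-diagonal,
$$M_{11}^\uparrow=\mathfrak e'/\mathfrak e+O\big((m^2+|t|^2)^{-1}\big)\quad\text{on }\Sigma_+ .$$
As $v^*=O(\log(2+|t|))$, the error contributes $O(m^{-1}\log m)$ to (9).

Write $\eta=\eta_0+\eta_1\tau+\cdots=(\eta_0+b\tau)e^{-\tau}+\tilde\eta$, where $b=\eta_0+\eta_1$ and $\tilde\eta=O(\tau^2)$. Then
$$v^*=-\eta_0\log(1+it)+\frac{\bar b}{1+it}+\tilde v^*,\qquad\tilde v^*=O(t^{-2}).$$
For the first two terms we close the contour upwards, and we split $\mathfrak e'/\mathfrak e$ in the third:
$$\frac1{2\pi i}\int_{\Sigma_+}v^*\frac{\mathfrak e'}{\mathfrak e}dt=\eta_0\log\frac{\mathfrak e(i)}{\mathfrak e_\infty}-i\bar b\,\frac{\mathfrak e'}{\mathfrak e}(i)+\frac1{2\pi i}\int_{\Sigma_+}\tilde v^*\Big(\frac{F'}F-\frac{g'}g\Big)dt .$$
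From the definition of $F$ and (5), up to $O(1/m)$,
$$\log\frac{\mathfrak e(i)}{\mathfrak e_\infty}=-m+\tfrac\nu2\log2m+\log a-\Lambda(e^{-\tau}h),\qquad-i\frac{\mathfrak e'}{\mathfrak e}(i)=-\log a-\Lambda(\tau e^{-\tau}h).$$
On $\Sigma_+$ we have $F'/F=O(\log(1+|t|/m))$, so this term contributes $O(m^{-1}\log m)$. The term with $g'/g$ is evaluated by (7).

The three values of $\Lambda$ add up to $\Lambda(\bar\eta h)$. Since $\partial_\epsilon\nu=-2\eta_0$, we obtain
$$\partial_\epsilon\log D=\partial_\epsilon\Big(\nu m-\frac{\nu^2}4\log2m-2\Re h_1\log a-\Lambda(|h|^2)\Big)+O\Big(\frac{\log m}m\Big).$$
At $h^\circ$ we have $\log D=-a^2$ by (1), $2h_1=-\frac1{12}$, and $\Lambda(|h|^2)=\zeta'(-1)$. Integrating in $\epsilon$ gives (2).

For real $h$, the function $L$ is even and $\mathfrak e_\infty=1$. By (11) and Proposition 2,
$$\mathcal E(0)=F(0)\,(RN)_{11}(0)=2^{-1/2}(2m)^{\nu/2}e^{-m}\,(1+O(1/m)).$$
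By Theorem 1, this determines the quotient of the two determinants. Integrating the expansion of $\mu$ gives the higher terms.

**Theorem 3.** *Let $h$ be admissible; by (6), this includes every gamma factor. Let $\mathcal D$ be as in (2). As $a\to\infty$ there are complete asymptotic expansions*
$$\log\det(1-H_aH_a^*)\sim\log\mathcal D(a)+\sum_{k\ge1}\kappa_ka^{-k},\qquad\mu(a)\sim2a+\sum_{k\ge0}\mu_ka^{-k},$$
*and*
$$|\mu(a)|=2a-\frac\nu2-\frac{\nu^2}{16a}+O(a^{-2}).$$
*If $h$ is real, then*
$$\det(1\pm H_a)=\mathcal D(a)^{1/2}\Big(\sqrt2\,\gamma(0)\,(4a)^{-\nu/2}e^{2a}\Big)^{\pm1/2}\,\big(1+O(1/a)\big),$$
*and the last factor has a complete expansion in powers of $1/a$.*

There are two known cases to compare with.

- For the Hankel transform of order $\nu$, we have $Z(\alpha)=\sum_{k\ge1}k(k+\nu)^{-\alpha}$. Then $\mathcal D=G(1+\nu)(2\pi)^{-\nu/2}(2a)^{-\nu^2/2}e^{-a^2+2\nu a}$ with Barnes' $G$, as in [E, DKV].
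- For $s^2\Gamma(s)$, we have $h=h^\circ-2e^{-\tau/2}$ and $\nu=4$. Then $\mathcal D=2^{-10}\pi^{-2}a^{-6}e^{-a^2+8a}$ and $\mu=2a-2-1/a+\cdots$, in agreement with the exact formulas of [B, §8].

For a number field of degree $d=r_1+2r_2$,
$$h(2\tau/d)=\frac d{4\sinh(\tau/2)}+\frac{r_1}{4\cosh(\tau/2)},\qquad\nu=-\frac{r_1}2 .$$
Squaring, we find
$$(d/2)^\alpha Z(\alpha)=\frac{d^2+r_1^2(1-2^{2-\alpha})}4\,\zeta(\alpha-1)+\frac{dr_1}2(1-2^{-\alpha})\zeta(\alpha).$$
Lerch's formula gives $\gamma(0)=2^{-r_2/2}\big(\Gamma(\frac14)/(\sqrt{2\pi}\,d^{1/4})\big)^{r_1}$.

**Corollary 4.** *For the gamma factor of a number field of discriminant $\Delta$, put $A=\pi d(a^2/|\Delta|)^{1/d}$ and $\kappa=(3r_1^2-d^2)/48$. Then*
$$\det(1-H_a^2)\sim2^{r_1(6d-r_1)/24}\,(d/2)^\kappa\,e^{(1+12\kappa)\zeta'(-1)}\,A^{-\kappa-\frac1{12}}\,e^{-A^2-r_1A},$$
$$\frac{\det(1+H_a)}{\det(1-H_a)}\sim2^{(1-r_2)/2}\Big(\frac{\Gamma(1/4)}{\sqrt{2\pi}}\Big)^{r_1}\Big(\frac{4A}d\Big)^{r_1/4}e^{2A}.$$

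We now ask when $\mu=2a+O(a^{-N})$ for all $N$. By Theorem 3, $\nu=0$ is necessary. Suppose then that $\nu=0$ and $l_j=0$ for $j<k$.

In this case $\omega=O(m^{-k})$. So the jumps of $R$, and with them $R^{(1)}$, differ by $O(m^{-k-1})$ from those for $h^\circ$, for which every $l_j$ vanishes.

Let $c_k>0$ be the leading coefficient of $q_k$. As $x\to i\infty$, we have $S_k\to ic_k/2$ for odd $k$, and $S_k\sim ic_k/(2x)$ for even $k$. Compare (16) with its exact value for $h^\circ$. For odd $k$,
$$\mu=m+ic_kl_km^{1-k}+O(m^{-k}).$$
For even $k$,
$$\mu=m+O(m^{-k}),\qquad\partial_u\log D=-\tfrac12m^2+\text{const}+c_kl_km^{1-k}+O(m^{-k}).$$
In both cases, a nonzero $l_k$ shows up in the expansion of $\mu$. If all $l_k$ vanish, $\mu-m$ is smaller than any power of $1/m$.

**Corollary 5.** *One has $\mu(a)=2a+O(a^{-N})$ for all $N$ if and only if $\Re(i^kh_k)=0$ for all $k\ge0$. All the correction terms in Theorem 3 then vanish. For real $h$, the condition says that the expansion of $h$ is odd. Among number fields it holds exactly for the totally imaginary ones, which proves (3).*

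## 6. The extended class: a Szegő condition

Fix an admissible $h$. Let $\mathscr B$ be the Banach space with norm
$$\|\eta\|=\int_0^\infty\frac{|\eta|}{\tau^2}d\tau+\Big(\int_0^\infty|\eta|^2\Big(\frac1\tau+\frac1{\tau^2}\Big)d\tau\Big)^{1/2}.$$
The span $\mathscr B_0$ of the functions $\tau^2e^{-c\tau}$, $c>0$, is dense, by the uniqueness theorem for Laplace transforms.

For $\eta\in\mathscr B$, the function $v=\int e^{it\tau}\eta\,d\tau/\tau$ lies in $H^2_+$ and in the Sobolev space $H^{1/2}(\mathbb R)$. It need not be bounded. Replacing $h$ by $h+\eta$ multiplies $w$ by $e^V$ and $\varphi$ by $e^{i\psi}$, where $V=-2\Re v$ and $\psi=-2\Im v$. We shall prove that
$$\Delta_a(\eta)=\log\frac{D(h+\eta)}{D(h)}+\Lambda(|h+\eta|^2)-\Lambda(|h|^2)$$
tends to $0$ as $a\to\infty$. Theorem 3 gives this on $\mathscr B_0$, so what is needed is equicontinuity.

We begin with two estimates. On the real line put
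$$B=w|\mathcal E|^2,\qquad\beta=B-1,\qquad n_0=\tfrac1\pi\operatorname{arccosh}|x|\cdot\mathbf 1_{|x|>1}.$$
With $\mathbf X=\sqrt w\,\mathbf E$, we have $B=\frac12|\mathbf X|^2$ and $2\pi i\,n_a=\det(\mathbf X,\partial_t\mathbf X)$. Section 4 describes $\mathbf X$ in three regions.

*On the slits, outside the discs.* Here $\mathbf X=\mathfrak e_\infty^{-\sigma_3}RN_+(W_+^{1/2},W_+^{-1/2})^T$, with $|W_+|=1$. Hence $B\asymp1$, $\beta=O(1/x)$, and, by (15), $n_a=n_0+O(1/t)$.

*On $(-1,1)$, outside the discs.* Here $\mathbf X=\mathfrak e_\infty^{-\sigma_3}RNe_1W^{1/2}$. So $B\asymp W$ is exponentially small and $n_a=O(B)$.

*In a disc.* Here $\mathbf X=C_1(x)\,m^{\sigma_3/6}\sqrt{2\pi}\,(\mathrm{Ai},-i\mathrm{Ai}')^T$, where $C_1^{\pm1}$ and $\partial_xC_1$ are bounded and $\det C_1=\pm1$. Also $|\xi|\le Cm^{2/3}$ and $|\partial_t\xi|\asymp m^{-1/3}$. Writing $\langle\xi\rangle=1+|\xi|$, we get
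$$B\asymp m^{1/3}\mathrm{Ai}^2+m^{-1/3}\mathrm{Ai}'^2\le Cm^{1/3}\langle\xi\rangle^{-1/2},$$
$$n_a=|\partial_t\xi|\,(\mathrm{Ai}'^2-\xi\mathrm{Ai}^2)+O(B/m).$$
We have $\mathrm{Ai}'^2-\xi\mathrm{Ai}^2=\frac1\pi\sqrt{\max(-\xi,0)}+O(\langle\xi\rangle^{-1})$. It follows that
$$n_a\le CB,\qquad n_aB\le C,\qquad n_a=n_0+O(m^{-1/3}\langle\xi\rangle^{-1}).$$

Collecting the three regions, we have:

**Lemma 6.** *For all large $a$, $\|n_a-n_0\|_{L^2(dt)}\le C$ and $(|\beta|+\beta^2)\,n_a/B\le C$, with $C$ independent of $a$.*

Let $\eta\in\mathscr B_0$. Move the contour in (9) to the real line, replace $v^*$ by $v+v^*$, and use (13) and (7). This gives
$$\partial_\epsilon\Delta_a(\epsilon\eta)=\int Vn_a^\epsilon\,dt,$$
where $n_a^\epsilon$ is the density (13) for $h+\epsilon\eta$.

Since $e^{\pm v}$ are bounded, the set $\mathcal S_a$ does not depend on $\epsilon$. Only its norm does, through the weight $we^{\epsilon V}$. Let $\Pi_a$ be the projection on $\mathcal S_a$ in $L^2(w\,dt)$. The last integral is then $\partial_\epsilon\log\det(\Pi_ae^{\epsilon V}\Pi_a)$, so
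$$\Delta_a(\eta)=\log\det\big(1+\Pi_a(e^V-1)\Pi_a\big).\tag{17}$$

Recall [So] that a projection $\Pi$ with locally integrable diagonal $n$ defines a determinantal point process $(t_j)$. For bounded $f$ with $\int|f|n<\infty$,
$$\mathbb E\prod_j(1+f(t_j))=\det(1+\Pi f\Pi).$$
If $f\ge-1$, this is at most $\exp\int fn$. By Hölder's inequality, (17) shows that $\Delta_a$ is *convex* on $\mathscr B_0$.

To bound it, note from (12) that $\Theta=\mathcal E^*/\mathcal E$ is inner. Division by $\mathcal E$ maps $\mathcal S_a$ unitarily onto $H_+^2\ominus\Theta H^2_+$, whose projection has the diagonal $n_\Theta=n_a/B$. The symbol $e^V-1$ in (17) becomes $(e^V-1)B$, and
$$1+(e^V-1)B=e^V(1+f),\qquad f=\beta(1-e^{-V}).$$
Apply the Cauchy–Schwarz inequality to the process of the model space, and then inequality (18) of the Appendix to $2\eta$:
$$\begin{aligned}\Delta_a(\eta)&\le\tfrac12\log\mathbb E_\Theta\prod e^{2V(t_j)}+\tfrac12\log\mathbb E_\Theta\prod(1+f(t_j))^2\\&\le\int Vn_\Theta\,dt+2\int_0^\infty|\eta|^2\frac{d\tau}\tau+\int\big(f+\tfrac12f^2\big)n_\Theta\,dt\\&\le\int Vn_a\,dt+2\|\eta\|^2+C\int V^2e^{2|V|}dt .\end{aligned}$$
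The last step uses $(1+\beta)n_\Theta=n_a$ and Lemma 6.

The Hausdorff–Young and Hölder inequalities give $\|V\|_{L^p}\le C\sqrt p\,\|\eta\|$ for $p\ge2$. Expanding the exponential shows that the last integral is bounded on balls of $\mathscr B$.

Integration by parts and Mehler's formula $J_0(y)=\frac2\pi\int_1^\infty\frac{\sin(yx)}{\sqrt{x^2-1}}dx$ give
$$\int Vn_0\,dt=2\Re\int_0^\infty\eta(\tau)J_0(m\tau)\frac{d\tau}{\tau^2}.$$
With Lemma 6, this yields $|\int Vn_a\,dt|\le C\|\eta\|$.

So the convex functions $\Delta_a$ vanish at $0$ and are bounded above on each ball of $\mathscr B_0$, uniformly for large $a$. They are therefore uniformly Lipschitz on each ball.

It remains to check that $D(h+\eta)$ is continuous on $\mathscr B$ for fixed $a$. Write
$$P_-\varphi e^{i\psi}P_+=(P_-\varphi P_+)e^{i\psi}P_++P_-\varphi\,(P_-e^{i\psi}P_+).$$
Suppose $\psi_j\to\psi$ in $H^{1/2}$. Then the multiplications by $e^{\pm i\psi_j}$ converge strongly. Also $e^{i\psi_j}\to e^{i\psi}$ in the seminorm $\iint|f(t)-f(t')|^2|t-t'|^{-2}dt\,dt'$, by dominated convergence along subsequences. Both terms therefore converge in Hilbert–Schmidt norm.

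The Lipschitz bounds thus extend to $\mathscr B$, and $\Delta_a\to0$ on all of $\mathscr B$. Any function satisfying the hypotheses below differs by an element of $\mathscr B$ from an admissible one with the same $h_0$ and $h_1$. We have proved:

**Theorem 7.** *Let $h$ be measurable on $(0,\infty)$. Suppose that, for some $h_0=-\nu/2\in\mathbb R$ and $h_1\in\mathbb C$, the function $r=h-\tau^{-1}-h_0-h_1\tau$ satisfies*
$$\int_0^1\frac{|r|+|r|^2}{\tau^2}\,d\tau<\infty,\qquad\text{and that}\qquad\int_1^\infty|h|^2\,\frac{d\tau}\tau<\infty .$$
*Define $\chi=\bar\gamma/\gamma$ on the critical line from the boundary values of $\gamma(z)=\exp\Lambda(e^{-z\tau}h)$. Then $H_a$ is Hilbert–Schmidt, and (2) holds with $Z(0)=h_0^2+2\Re h_1$ and $Z'(0)=\Lambda(|h|^2)$.*

The condition at infinity is sharp in the following sense. Multiply an admissible $\chi$ by $e^{i\psi}$, with $\psi$ real, continuous and compactly supported. This adds to $h$ a constant times $\tau\hat\psi(\tau)$. The condition at $0$ still holds, and the condition at infinity says exactly that $\psi\in H^{1/2}$. We claim that $H_a$ is not even Hilbert–Schmidt when this fails.

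Take a smooth unimodular $\varphi_1$, equal to $\varphi$ on the support of $\psi$ and to $1$ near infinity. Put $f=\varphi_1e^{i\psi}$, so that $\varphi e^{i\psi}-\varphi=f-\varphi_1$. If $H_a$ is Hilbert–Schmidt, so is $P_-fP_+$, and the Toeplitz operator $T_f$ has $1-T_f^*T_f$ of trace class. Since $T_f$ is Fredholm, $1-T_fT_f^*$ is of trace class too. Hence $f-1\in H^{1/2}$, and uniform continuity gives $\psi\in H^{1/2}$.

## 7. Appendix: a remark on determinants in model spaces

Let $\Theta$ be a meromorphic inner function and $\Pi$ the projection on $H^2_+\ominus\Theta H^2_+$. Assume that its diagonal $n_\Theta$ is $O(\log(2+|t|))$. For $\eta\in\mathscr B_0$ we show that
$$\log\det\big(1+\Pi(e^V-1)\Pi\big)\le\int Vn_\Theta\,dt+\int_0^\infty|\eta|^2\frac{d\tau}\tau.\tag{18}$$
For finite Blaschke products, the corresponding inequality follows from Böttcher's version [Bö] of the Borodin–Okounkov identity. Here is a direct argument in our setting.

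Compression by $\Pi$ is multiplicative on $H^\infty$. So $\Pi e^{-v}\Pi$ is the exponential of the trace class operator $-\Pi v\Pi$ on the model space. For $f$ in this space put $f_1=\Pi e^{-v}f$. Then $f=\Pi e^vf_1$, that is, $\bar\Theta f=P_-e^v\bar\Theta f_1$. Therefore
$$\|e^{-v}f\|^2=\|f_1\|^2+\|\mathsf C\,\bar\Theta f_1\|^2,\qquad\mathsf C=P_+e^{-v}P_-e^vP_- .$$
The operator $\mathsf C$ is Hilbert–Schmidt and does not depend on $\Theta$. It follows that
$$\det\big(1+\Pi(e^V-1)\Pi\big)=e^{\int Vn_\Theta}\,\det(1+\Pi'\mathsf C^*\mathsf C\,\Pi')\le e^{\int Vn_\Theta}\,\det(1+\mathsf C^*\mathsf C),$$
where $\Pi'=\bar\Theta\Pi\Theta\le P_-$.

For $\Theta=e^{iTt}$ and $T\to\infty$, the projection $\Pi'$ increases to $P_-$. The Akhiezer–Kac theorem [BS, Ch. 10] states that, for smooth decaying $V=\int\hat V(\tau)e^{it\tau}d\tau$, the left side is then asymptotic to $\exp\big(T\hat V(0)+\int_0^\infty\tau|\hat V|^2d\tau\big)$. Here $\hat V(\tau)=-\eta(\tau)/\tau$ for $\tau>0$. So $\det(1+\mathsf C^*\mathsf C)=\exp\int|\eta|^2d\tau/\tau$, which proves (18).
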